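\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\flag}[1]{\langle #1\rangle}

\title{A Lifting Theorem for Interleaved Classical-Quantum\\ Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-party protocols that exchange $c$ classical bits and $q$ qubits in an arbitrary order, with intermediate measurements and any number of alternations. This includes all protocols that communicate classically and share $q$ ebits. We prove a lifting theorem for $f\circ G^n$, where $f$ is any function or search problem and $G$ is the index function with an $O(\log n)$-bit pointer. Every such protocol yields a decision tree for $f$ with $O((c+q)/\log n)$ classical queries, whose branching amplitudes have approximate degree $O(q/\log n)$. The degree does not depend on $c$.

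As a consequence, every protocol has $c=\Omega(\bs(f)\log n)$ or $q=\Omega(\sqrt{\bs(f)}\log n)$. For every symmetric function and every two-level AND-OR tree we determine the trade-off up to constant factors: one of the two resources must be large enough to solve the problem alone. We also obtain a total function whose two-way classical communication cost grows almost quadratically when the shared entanglement is reduced by a constant factor. For the index gadget, these results answer the questions of Wu, Yang and Yao on randomized, quantum-first and alternating protocols.
\end{abstract}

\section{Introduction}

Near-term quantum devices run in a loop with a classical computer. A short quantum subroutine is executed, some qubits are measured, and classical processing decides what to run next~\cite{Pre18}. Two such devices on a network would be used in the same way, with a cheap classical link and an expensive supply of qubits or entanglement. In communication complexity one can prove, without assumptions, how far the cheap resource can replace the expensive one.

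Wu, Yang and Yao~\cite{WYY25} proved such a trade-off for protocols with a deterministic phase of $c$ bits followed by a quantum phase of $q$ qubits. For $f$ composed with an inner product gadget, they showed that $c+q^2=\Omega(\max\{\deg(f),\bs(f)\}\log n)$. Their argument depends on the order of the phases: after the first one the inputs lie in a rectangle, and what remains is an ordinary quantum protocol. They asked what happens if the classical phase is randomized, if the quantum phase comes first, or if there is a constant number of alternations.

In this work we place no restriction on the order or on the number of alternations. Classical messages may depend on measurement outcomes, and quantum registers may stay coherent while those messages are exchanged. There is then no rectangle to restrict to, and a classical bit may even be part of the teleportation of a qubit. We show that the two resources can nevertheless be lifted separately.

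\subsection{Our results}

Let $G$ be the index function on a table of size $n^{50}$. The qubit count $q$ includes prior entanglement. Alternatively, entanglement may be unlimited, and then $q$ includes the bits that report measurement outcomes. Because of teleportation, some such convention is necessary.

On the query side we use \emph{hybrid trees}. These are decision trees with quantum branching steps between the classical queries. As in the polynomial method, the quantum cost is the degree of the resulting amplitudes.

\begin{theorem}[Informal]
If $f\circ G^n$ can be solved with $c$ bits and $q$ qubits sent in any order, then $f$ has a hybrid tree with $O((c+q)/\log n)$ classical queries and approximate degree $O(q/\log n)$.
\end{theorem}

At $q=0$ this is the randomized lifting theorem of G\"o\"os, Pitassi and Watson~\cite{GPW20}. For general $q$ it gives the following trade-offs. We write $Q(f)$ for the bounded-error quantum query complexity.

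\begin{theorem}[Informal]
If $f\circ G^n$ can be computed with $c$ bits and $q$ qubits sent in any order, then $c=\Omega(\bs(f)\log n)$ or $q=\Omega(\sqrt{\bs(f)}\log n)$. If $f$ is a non-constant symmetric function or a two-level AND-OR tree, then $c=\Omega(n\log n)$ or $q=\Omega(Q(f)\log n)$, and both bounds are tight.
\end{theorem}

For example, $\mathsf{OR}_n\circ G^n$ is a lopsided form of set disjointness. It can be computed with $O(\sqrt n\log n)$ ebits and as many classical bits. With a small constant fraction of those ebits, it needs $\Omega(n\log n)$ bits, as it does with no entanglement at all. To the best of our knowledge, no tight trade-off was known for protocols that interleave the two kinds of messages freely.

\subsection{Related works}

\paragraph{Hybrid quantum computation.} The closest work is~\cite{WYY25}. In the query model, interleaved lower bounds are known for search~\cite{Ros24}, for collision finding~\cite{HLS24}, and in terms of fractional block sensitivity~\cite{ARS26}. Ambainis, Gily\'en and Kokainis~\cite{AGK26} treat algorithms that discard their quantum state between subroutines. In communication, Gavinsky~\cite{Gav08} proved entanglement trade-offs for relations in the one-way model. Arunachalam and Girish~\cite{AG23} proved them for partial functions, including lower bounds for two-way protocols. Yao and Zhou~\cite{YZ26} proved trade-offs for set disjointness between rounds and qubits, and between the two directions of communication. Their bounds do not distinguish bits from qubits.

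\paragraph{Query-to-communication lifting.} Classical lifting theorems simulate a protocol while keeping the unqueried inputs unpredictable~\cite{RM99,GPW20,CFKMP21}. Approximate degree lifts to quantum communication by analytic arguments~\cite{Raz03,She11,SZ09}, which charge for bits and qubits alike. Lee, Raghavendra and Steurer~\cite{LRS15} relate positive semidefinite factorizations to low-degree matrix square roots, and Section~\ref{sec:bob} is in the same spirit.

\subsection{Proof overview}

It is not enough to analyze one transcript at a time. A one-query algorithm can accept with probability proportional to $(1-|z|)^2$, where $|z|$ is the Hamming weight, so a single transcript can separate weight zero from weight one. We must use the fact that the probabilities of all transcripts add up to one.

In the query model there is a simple way to do so. Answer the classical queries from one input $z'$ and the quantum queries from another input $z$. The result is still a probability distribution, and it has low degree in $z$. We construct the analogue of this mismatched run for a protocol.

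For each coordinate we plant a random tuple $T_i$ of cells in Bob's table, all holding $z_i$, and let Alice point to one of them. We then replace Alice by a classical \emph{guide} that reproduces her behaviour up to a factor $2^{O(q)}$. This is the familiar replacement of a quantum register by the maximally mixed state; see, e.g.,~\cite{Aar05}. The factor is paid only once, at the end.

Before each of her bits, Alice \emph{flags} the coordinates whose pointers the guide is about to give away. These are the classical queries. Flags play the role of the density-restoring partition of~\cite{GPW20}, but they are raised one at a time, and each pointer is judged given the earlier ones, as in~\cite{BJKS04}. This ensures that $T_i$ still looks uniform to the guide when $i$ is flagged, even given all previous flags.

When $i$ is flagged we \emph{close} it on Bob's side. Since $T_i$ looks uniform, the quantum states that Bob has produced for $z_i=1$ and $z_i=-1$ are close on average. We choose purifications that are close as well, and from then on we let Bob act according to the answer $z'_i$. All remaining coordinates are closed at the end. Under the guide, the squared amplitudes that depend on a set $S$ of coordinates have total size $O(n^{-4|S|})$. The factor $2^{O(q)}$ can therefore raise the degree only to $O(q/\log n)$.

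The trade-offs follow from the inequalities of Markov and Bernstein, extending arguments of~\cite{NS94,ABKRT21} to trees with classical queries.

\subsection{Discussion and open problems}

The bound in terms of $\deg(f)$ from~\cite{WYY25} does not extend to randomized protocols. The balanced NAND tree has degree $n$ but needs only $O(n^{0.754})$ randomized queries~\cite{SW86}. Our theorem also has two limitations, which we leave as open problems.

\begin{enumerate}
\item The gadget has polynomial size, and Section~\ref{sec:bob} uses that Bob's table is much longer than the transcript. So the theorem does not cover the inner product gadget of~\cite{WYY25}. It also does not give $c+q^2=\Omega(n)$ for interleaved protocols for balanced set disjointness. Can the gadget be made smaller?
\item The theorem produces low-degree amplitudes, not a quantum query algorithm. Can an interleaved protocol be simulated by an algorithm with $O((c+q)/\log n)$ classical and $O(q/\log n)$ quantum queries?
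\end{enumerate}

\section{Preliminaries}

\paragraph{Notations.} Throughout, $n$ is sufficiently large, logarithms are binary, and all spaces are finite-dimensional. For $F\subseteq[n]$ let $\bar F=[n]\setminus F$. For $z\in\{\pm1\}^n$, the string $z^{\oplus B}$ is $z$ with the coordinates in $B$ negated, and the weight of $z$ is its number of $-1$ entries. The block sensitivity $\bs(f)$ of a possibly partial Boolean function is the largest number of disjoint sets $B$ such that, for one input $z$, the values $f(z)$ and $f(z^{\oplus B})$ are defined and different. For matrices, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ are the trace, Hilbert--Schmidt and operator norms.

\paragraph{Basic Fourier analysis and inequalities.} A vector-valued function on $\{\pm1\}^F$ expands as $\psi(z)=\sum_{S\subseteq F}\widehat\psi(S)z^S$, where $z^S=\prod_{i\in S}z_i$. We use the following standard facts.
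\begin{itemize}
\item (Powers--St\o rmer~\cite{PS70}) $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$ for $A,B\succeq0$.
\item (Markov~\cite{BE95}) A real polynomial $p$ of degree at most $d$ has $|p'(0)|\le2d^2\max_{[0,1]}|p|$.
\item (Bernstein~\cite{BE95}) A complex trigonometric polynomial $p$ of degree at most $d$ has $|p'(0)|\le d\max_{\mathbb R}|p|$. By taking matrix elements, the same holds for operator coefficients and the operator norm.
\item (Chernoff) The average of $k$ independent variables in $[0,M]$, each of mean $1$, exceeds $1+\epsilon$ with probability at most $e^{-k\epsilon^2/(3M)}$ for $0<\epsilon\le1$.
\end{itemize}

\subsection{Hybrid classical-quantum communication}

In a hybrid protocol the players use finitely many public coins and arbitrary local quantum operations, including measurements. They send bits and qubits. The public coins and the bits sent so far determine the sender and the kind of the next message, and in the end they determine the output.

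\begin{definition}
A \emph{$(c,q)$-protocol} is a hybrid protocol of one of the following two types.
\begin{itemize}
\item[(B)] \emph{Bounded entanglement.} The players share a state on $e$ qubits each. They always send at most $c$ bits and at most $q-e$ qubits.
\item[(U)] \emph{Unlimited entanglement.} The players share an arbitrary state. A bit is either \emph{plain}, meaning a function of the sender's input, classical coins and the previous bits, or \emph{measured}, meaning unrestricted. The players always send at most $c$ plain bits, and at most $q$ qubits and measured bits in total.
\end{itemize}
\end{definition}

Type (U) contains the model of~\cite{WYY25}, with one more measured bit for the output. We work with a common normal form.

\begin{definition}
A \emph{matrix protocol} is a binary tree whose internal nodes belong to Alice or Bob and whose leaves carry outputs. Each node $v$ has positive semidefinite matrices $P_v(x)$ and $\sigma_v(y)$ on a common space $H$.
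\begin{itemize}
\item At the root, $P_v=I$, and $\sigma_v=\rho$ is a fixed density matrix.
\item At Alice's nodes, $P_v=P_{v0}+P_{v1}$ and $\sigma_{v0}=\sigma_{v1}=\sigma_v$.
\item At Bob's nodes, $\sigma_v=\sigma_{v0}+\sigma_{v1}$ and $P_{v0}=P_{v1}=P_v$.
\end{itemize}
Node $v$ is reached with probability $\tr(P_v(x)\sigma_v(y))$, and $|v|$ denotes its depth. The protocol is \emph{$h$-dominated} if there are nonnegative scalar functions $g_v(x)$, called the \emph{guide}, that obey the same rules as $P_v$ and satisfy $P_v(x)\preceq2^hg_v(x)I$.
\end{definition}

\begin{proposition}\label{prop:normal}
For each value of its public coins, a $(c,q)$-protocol has the same output distributions as a $2q$-dominated matrix protocol of depth at most $c+2q$.
\end{proposition}

The proof is in Appendix~\ref{sec:appendix}.

\subsection{Composed functions}

Let $m=n^{50}$ and $k=n^{17}$. The gadget $G$ maps a pointer $a\in[m]$ and a table in $\{\pm1\}^m$ to the entry in cell $a$. In $f\circ G^n$, Alice has pointers $x_1,\dots,x_n$, Bob has tables $y_1,\dots,y_n$, and they must solve $f$ on $z=(G(x_i,y_i))_i$. Here $f$ may be a partial function or a search problem.

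For a tuple $T_i\in[m]^k$, let $U_{T_i}$ be the distribution of a uniformly chosen entry of $T_i$. For $u\in\{\pm1\}$, let $\D_{T_i,u}$ be the distribution of a uniform table after the cells listed in $T_i$ are overwritten by $u$. For $T=(T_1,\dots,T_n)$ we write $U_T$ and $\D_{T,z}$ for the product distributions, and likewise on subsets of the coordinates.

The \emph{planted distribution} for $z$ picks $T$ uniformly and then draws $x\sim U_T$ and $y\sim\D_{T,z}$ independently. It is supported on inputs with $G^n(x,y)=z$.

\subsection{Hybrid trees}

\begin{definition}
A \emph{hybrid tree} is a finite rooted tree in which each node $\nu$ has a function $\psi_\nu$ from $\{\pm1\}^n$ to a Hilbert space. At the root, $\|\psi_\nu(z)\|=1$ for all $z$. Leaves carry outputs. Let $F_\nu$ be the set of coordinates queried above $\nu$. Each internal node is of one of two kinds.
\begin{itemize}
\item A \emph{query node} is labelled by some $i\notin F_\nu$. It has one child for each answer $\pm1$, and both children have the function $\psi_\nu$.
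\item A \emph{branching node} has one or more children $\nu'$. Whenever $z$ and $\tilde z$ agree outside $F_\nu$,
\begin{equation}\label{eq:branch}
\langle\psi_\nu(\tilde z),\psi_\nu(z)\rangle=\sum_{\nu'}\langle\psi_{\nu'}(\tilde z),\psi_{\nu'}(z)\rangle .
\end{equation}
\end{itemize}
\end{definition}

Write $\nu\sim z'$ if $z'$ agrees with the answers on the path to $\nu$. For any $z$ and $z'$, the \emph{run} $\R(z,z')$ is the random root-to-leaf path that visits each node $\nu\sim z'$ with probability $\|\psi_\nu(z)\|^2$. It is well defined by~\eqref{eq:branch}. The output of the tree on input $z$ is the output of $\R(z,z)$.

\begin{definition}
For $S\subseteq[n]$, define
\[
\beta(S)=\max_{z'}\Big(\sum_{\text{leaves }\ell\sim z'}\|\widehat\psi_\ell(S)\|^2\Big)^{1/2}.
\]
The tree has \emph{degree $d$ with tail $\tau$} if $\sum_{|S|>d}|S|\,\beta(S)\le\tau$.
\end{definition}

An algorithm with $d$ quantum queries and any number of classical ones gives a tree of degree $d$ with tail $0$. Take $\psi_\nu$ to be its unnormalized state, and answer quantum queries to $F_\nu$ from the classical record. In the other direction, suppose $d=0$ and fix any $z^0$. Then $\R(z^0,\cdot)$ is an ordinary randomized decision tree, and $\R(z^0,z)$ is within total variation distance $2\tau$ of $\R(z,z)$.

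\section{Low-Degree Factorizations of Bob's Operators}\label{sec:bob}

We represent Bob's operators in the form $VV^\dagger$. The matrix $V$ depends on the tables of the open coordinates and on the bits $z_i$ of the closed ones.

\begin{definition}
Fix a density matrix $\rho$ on $H$. For $F\subseteq[n]$, an \emph{$F$-factor} is a matrix-valued function $V(y_{\bar F},z_F)$, with $\dim H$ rows and a fixed number of columns, such that $VV^\dagger\preceq\rho$ everywhere. Its \emph{energy} is
\[
W(V)=\E_{y_{\bar F}}\sum_{S\subseteq F}n^{4|S|}\,\|\widehat V(y_{\bar F},S)\|_2^2 ,
\]
where $y_{\bar F}$ is uniform and the Fourier expansion is in $z_F$.
\end{definition}

The main result of this section says that closing one more coordinate barely increases the energy.

\begin{theorem}\label{thm:close}
Let $V$ be an $F$-factor and $j\notin F$. For every $T_j\in[m]^k$ there is an $(F\cup\{j\})$-factor $V'$ such that, for all $y'=y_{\bar F\setminus\{j\}}$, all $z_F,\tilde z_F$ and $u\in\{\pm1\}$,
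\begin{equation}\label{eq:close}
V'(y',z_F,u)\,V'(y',\tilde z_F,u)^\dagger=\E_{y_j\sim\D_{T_j,u}}\,V(y_j,y',z_F)\,V(y_j,y',\tilde z_F)^\dagger .
\end{equation}
Moreover, for uniform $T_j$,
\[
\E_{T_j}W(V')\le W(V)+\tfrac1n\big(W(V)+2^{-n^2}\big).
\]
\end{theorem}

The proof uses the following lemma. It is a variant of the bound on quantum random access codes~\cite{Nay99}.

\begin{lemma}\label{lem:overwrite}
Let $0\preceq\Sigma(y)\preceq\Theta$ for all $y\in\{\pm1\}^m$, where $\tr\,\Theta\le2^{n^2}$, and let $\Gamma=\E_y\Sigma(y)$. For $u\in\{\pm1\}$ and uniform $T_j\in[m]^k$,
\[
\E_{T_j}\big\|\E_{y\sim\D_{T_j,u}}\Sigma(y)-\Gamma\big\|_1\le6n^{-7}\big(\tr\,\Gamma+2^{-n^2}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Fix $y'$. Let $\mathbf V(y_j)$ be the column of blocks $n^{2|S|}\widehat V(y_j,y',S)$ for $S\subseteq F$. Let $R(z_F)$ be the row of blocks $n^{-2|S|}z^SI$. Then $V=R(z_F)\mathbf V$. Define
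\[
\Gamma=\E_{y_j}\mathbf V\mathbf V^\dagger,\qquad
\Gamma^u=\E_{y_j\sim\D_{T_j,u}}\mathbf V\mathbf V^\dagger,\qquad
V'(y',z_F,u)=R(z_F)\sqrt{\Gamma^u}.
\]
Both sides of~\eqref{eq:close} equal $R(z_F)\Gamma^uR(\tilde z_F)^\dagger$. Taking $\tilde z_F=z_F$ shows that $V'V'^\dagger\preceq\rho$.

The contribution of $y'$ to $W(V)$ is $\tr\,\Gamma$. Put $\Delta^u=\|\Gamma^u-\Gamma\|_1$. By the Powers--St\o rmer inequality, the contribution of $y'$ to $W(V')$ is
\begin{align*}
\tfrac14\big\|\sqrt{\Gamma^+}+\sqrt{\Gamma^-}\big\|_2^2+\tfrac{n^4}4\big\|\sqrt{\Gamma^+}-\sqrt{\Gamma^-}\big\|_2^2
&\le\tfrac12(\tr\,\Gamma^++\tr\,\Gamma^-)+\tfrac{n^4}4\|\Gamma^+-\Gamma^-\|_1\\
&\le\tr\,\Gamma+\tfrac{n^4}2(\Delta^++\Delta^-).
\end{align*}

To apply Lemma~\ref{lem:overwrite} we need an upper bound on $\mathbf V\mathbf V^\dagger$. For a block vector $\xi=(\xi_S)$, put $\xi(z_F)=\sum_Sn^{2|S|}z^S\xi_S$. Then $\mathbf V^\dagger\xi=\E_{z_F}V^\dagger\xi(z_F)$, so
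\[
\|\mathbf V^\dagger\xi\|^2\le\E_{z_F}\,\xi(z_F)^\dagger\rho\,\xi(z_F)=\sum_Sn^{4|S|}\xi_S^\dagger\rho\,\xi_S .
\]
Thus $\mathbf V\mathbf V^\dagger\preceq\Theta:=\bigoplus_Sn^{4|S|}\rho$, and $\tr\,\Theta\le(1+n^4)^n\le2^{n^2}$. By the lemma, the expected contribution of $y'$ to $W(V')$ is at most $\tr\,\Gamma+6n^{-3}(\tr\,\Gamma+2^{-n^2})$. Averaging over $y'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overwrite}]
We first treat one cell. Let $\Sigma_a=\E_y[y_a\Sigma(y)]$. Choose Hermitian contractions $M_a$ with $\tr(M_a\Sigma_a)=\|\Sigma_a\|_1$, and put $M(y)=\sum_ay_aM_a$. Let $p=n^2$ and $\theta=2\sqrt{2pm}$.

In the expansion of $\E_yM(y)^{2p}$, only the products in which every index occurs an even number of times survive. There are at most $(2pm)^p$ of them, and each has norm at most $1$. Since $M\preceq\theta I+\theta^{1-2p}M^{2p}$,
\[
\sum_a\|\Sigma_a\|_1=\E_y\tr(\Sigma(y)M(y))\le\theta\,\tr\,\Gamma+\theta^{1-2p}\,\tr\big(\Theta\,\E_yM(y)^{2p}\big)\le\theta\big(\tr\,\Gamma+4^{-p}\tr\,\Theta\big).
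\]
With $\eta=3n^{-24}\ge\theta/m$ and $\zeta=2^{-n^2}$, this gives
\begin{equation}\label{eq:onecell}
\E_{a\in[m]}\|\Sigma_a\|_1\le\eta\,(\tr\,\Gamma+\zeta).
\end{equation}

Now let $\Sigma^{(i)}(y)$ be the value of $\Sigma$ on $y$ with the first $i$ cells of $T_j$ overwritten by $u$, and let $\Gamma_i=\E_y\Sigma^{(i)}(y)$. We still have $0\preceq\Sigma^{(i)}\preceq\Theta$. If $a$ is the $i$-th cell, then $\Gamma_i-\Gamma_{i-1}=u\,\E_y[y_a\Sigma^{(i-1)}(y)]$. By~\eqref{eq:onecell},
\[
\E\|\Gamma_i-\Gamma_{i-1}\|_1\le\eta\,\E(\tr\,\Gamma_{i-1}+\zeta).
\]
By induction, $\E(\tr\,\Gamma_i+\zeta)\le(1+\eta)^i(\tr\,\Gamma+\zeta)$. Summing over $i$ gives $\E\|\Gamma_k-\Gamma\|_1\le((1+\eta)^k-1)(\tr\,\Gamma+\zeta)$. Finally, $(1+\eta)^k-1\le2k\eta=6n^{-7}$.
\end{proof}

We also need to extend a message of Bob, given for one value $z'_F$, to all values of $z_F$.

\begin{lemma}\label{lem:split}
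Let $V$ be an $F$-factor and fix $z'_F$. Suppose that $V(y,z'_F)V(y,z'_F)^\dagger=\sigma_0(y)+\sigma_1(y)$ with $\sigma_b(y)\succeq0$, for all $y=y_{\bar F}$. Then there are $F$-factors $V_0,V_1$ with $W(V_0)+W(V_1)=W(V)$ such that, for all $y,z_F,\tilde z_F$,
\[
V_b(y,z'_F)V_b(y,z'_F)^\dagger=\sigma_b(y),\qquad
\sum_bV_b(y,z_F)V_b(y,\tilde z_F)^\dagger=V(y,z_F)V(y,\tilde z_F)^\dagger .
\]
\end{lemma}

\begin{proof}
Fix $y$. Let $A=V(y,z'_F)$, and let $A^+$ be its pseudoinverse. The matrices
\[
E_b=A^+\sigma_b(y)(A^+)^\dagger+\tfrac12(I-A^+A)
\]
are positive semidefinite and sum to $I$. The range of $\sigma_b(y)$ lies in that of $A$, so $AE_bA^\dagger=\sigma_b(y)$. Put $V_b(y,z_F)=V(y,z_F)\sqrt{E_b}$. All claims follow because $E_b$ does not depend on $z_F$.
\end{proof}

\section{Flags Yielding Unpredictable Pointers}

Fix a matrix protocol of depth at most $n^2/4$ with a guide $g$. We let Alice announce some coordinates before each of her bits.

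A \emph{history} $\pi$ is a sequence of protocol bits and distinct \emph{flags} $\flag j$, $j\in[n]$. Its bits spell a node $v(\pi)$ of the protocol, and flags occur only when the current node belongs to Alice. Let $F(\pi)$ be the set of flagged coordinates. A history has length at most $n^2$.

In the next lemma, $\chi_\pi(x)$ indicates that the flags in $\pi$ are the ones Alice raises on input $x$. The number $w_\pi$ bounds the probability that the guide produces her part of $\pi$.

\begin{lemma}\label{lem:flags}
For every $T$ there are functions $\chi_\pi:[m]^n\to\{0,1\}$ and numbers $w_\pi\ge0$, all equal to $1$ for the empty history, with the following properties.
\begin{enumerate}
\item If $v(\pi)$ belongs to Bob, then $\chi_{\pi b}=\chi_\pi$ and $w_{\pi b}=w_\pi$ for both bits $b$. If it belongs to Alice, then $\chi_{\pi0}=\chi_{\pi1}$ and
\[
\chi_\pi=\chi_{\pi0}+\sum_{j\notin F(\pi)}\chi_{\pi\flag j},\qquad\sum_sw_{\pi s}\le(1+2n^{-3})\,w_\pi ,
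\]
where $s$ ranges over all bits and flags that can follow $\pi$.
\item The number $w_{\pi s}$ depends on $T$ only through $T_{F(\pi)}$.
\item For at least a $1-1/n$ fraction of the choices of $T$, called \emph{good}, every history satisfies
\[
\E_{x\sim U_T}\big[\chi_\pi(x)g_{v(\pi)}(x)\big]\le3w_\pi,\qquad\E_{x\sim U_T}\,\chi_\pi(x)\le(2n^{-4})^{|F(\pi)|}.
\]
\end{enumerate}
\end{lemma}

Item 2 is what allows us to apply Theorem~\ref{thm:close}: the weight of raising the flag $\flag j$ does not depend on $T_j$.

\begin{proof}
An \emph{envelope} consists of a weight $w\ge0$ and probability distributions $\kappa_j(\cdot\mid x_{<j})$ on $[m]$, called kernels, one for each $j$ and each prefix $x_{<j}$. It defines the measure $\mu(x)=w\prod_j\kappa_j(x_j\mid x_{<j})$. Its \emph{load} at coordinate $j$ is $r_j(x)=m\,\kappa_j(x_j\mid x_{<j})$.

We attach an envelope $\mu_\pi$ of weight $w_\pi$ to each history. The empty history has weight $1$ and uniform kernels, and Bob's bits change nothing. Suppose that $v=v(\pi)$ belongs to Alice, and let $F=F(\pi)$. Let $J(x)$ be the least $j\notin F$ at which $\mu_\pi$ has load $r_j(x)>n^4$, or $\infty$ if there is none. For each next symbol $s$ we proceed as follows.

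\begin{enumerate}
\item[(a)] If $s=\flag j$, let $\gamma_s=\one[J=j]$. If $s$ is a bit, let $j=\infty$ and $\gamma_s=\one[J=\infty]\,g_{vs}/g_v$, reading $0/0$ as $1/2$. In both cases set $\chi_{\pi s}=\chi_\pi\one[J=j]$.
\item[(b)] Obtain $\mu^\flat$ from $\mu_\pi$ by \emph{flattening} the kernels of all $i<j$ outside $F$: cap each probability at $n^4/m$, and spread the removed mass uniformly over $[m]$. The weight is unchanged.
\item[(c)] Let $\mu^\circ=\gamma_s\mu_\pi+n^{-4}\mu^\flat$. Its weight is its total mass, and its kernels are its conditional distributions. At prefixes of mass zero, use the kernels of $\mu^\flat$.
\item[(d)] If $s$ is a bit, set $\mu_{\pi s}=\mu^\circ$. If $s=\flag j$, obtain $\mu_{\pi s}$ from $\mu^\circ$ by replacing each kernel $\kappa^\circ_j(a\mid x_{<j})$ with the distribution proportional to $U_{T_j}(a)\kappa^\circ_j(a\mid x_{<j})$. Use $U_{T_j}$ if this product vanishes identically. The weight and the other kernels are unchanged.
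\end{enumerate}

Item 1 holds because $\sum_s\gamma_s=1$ and there are at most $n+2$ symbols. The tuple $T_j$ enters only in step (d), which keeps the weight. So $\mu_\pi$ and $\mu^\circ$ depend only on $T_{F(\pi)}$, and item 2 follows.

\paragraph{Loads.} We show by induction that all loads of $\mu_\pi$ outside $F(\pi)$ are at most $4n^8$. We also show that the load of $\mu^\circ$ at a newly flagged coordinate is at most $8n^{12}$.

If $\gamma_s(x)>0$, then $x$ has load at most $n^4$ at every flattened coordinate, so $\mu_\pi(x)\le\mu^\flat(x)$. Hence
\[
n^{-4}\mu^\flat\le\mu^\circ\le2\mu^\flat .
\]
The same inequalities hold for all marginals, so each kernel of $\mu^\circ$ is at most $2n^4$ times that of $\mu^\flat$. There are three cases for a coordinate $i\notin F$.
\begin{itemize}
\item If $i<j$, the flattened load is at most $n^4+1$, so the new load is at most $4n^8$.
\item If $i=j$, the new load is at most $2n^4\cdot4n^8=8n^{12}$.
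\item If $i>j$, the kernel is unchanged. Indeed, $\gamma_s$ depends only on $x_{\le j}$, so both summands of $\mu^\circ$ are a function of $x_{\le j}$ times the old kernels of coordinates $j+1,\dots,n$.
\end{itemize}

\paragraph{Good tuples.} Call $T$ good if
\begin{equation}\label{eq:test}
\sum_aU_{T_j}(a)\,m\,\kappa_j(a\mid x_{<j})\le1+1/n
\end{equation}
for all $x_{<j}$ and all of the following kernels: those of each $\mu_\pi$ at each $j\notin F(\pi)$, and those of each $\mu^\circ$ at its newly flagged coordinate $j$.

Each such kernel is independent of $T_j$. The left side of~\eqref{eq:test} is therefore an average of $k$ independent variables in $[0,8n^{12}]$ of mean $1$. By the Chernoff bound, a test fails with probability at most $e^{-n^3/24}$. There are $2^{O(n^2\log n)}$ tests, so $T$ is good with probability at least $1-1/n$.

\paragraph{The two estimates.} Let $T$ be good. We claim that for every $\pi$, with $F=F(\pi)$,
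\begin{equation}\label{eq:envelope}
\chi_\pi(x)\,g_{v(\pi)}(x)\,m^{-|\bar F|}\prod_{j\in F}U_{T_j}(x_j)\le(1+1/n)^{|F|}\mu_\pi(x).
\end{equation}
This is clear for the empty history. Appending a symbol $s$ of Alice multiplies $\chi_\pi g_{v(\pi)}$ by $\gamma_s$, and $\mu^\circ\ge\gamma_s\mu_\pi$. If $s=\flag j$, the left side also gains the factor $mU_{T_j}(x_j)$. By~\eqref{eq:test}, step (d) gives $(1+1/n)\mu_{\pi s}(x)\ge mU_{T_j}(x_j)\mu^\circ(x)$. This proves~\eqref{eq:envelope}.

Multiply~\eqref{eq:envelope} by $\prod_{j\notin F}mU_{T_j}(x_j)$, and sum over $x_n,x_{n-1},\dots,x_1$ in this order. On the right, each $j\in F$ contributes $1$, and each $j\notin F$ contributes at most $1+1/n$ by~\eqref{eq:test}. The result is at most $(1+1/n)^nw_\pi\le3w_\pi$, which is the first estimate.

If $\chi_\pi(x)=1$, then for each $j\in F$ we have $r_j(x)>n^4$ in the envelope just before the flag $\flag j$. This event depends only on $x_{\le j}$. By~\eqref{eq:test}, its probability under $U_T$ given $x_{<j}$ is at most $2n^{-4}$. Multiplying over $j\in F$ in increasing order gives the second estimate.
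\end{proof}

\section{Lifting Theorem for Interleaved Classical-Quantum Communication}

We first simulate matrix protocols. The number of queries depends only on the number of Alice's bits, and the degree only on the domination parameter.

\begin{theorem}\label{thm:simulation}
Let $\Pi$ be an $h$-dominated matrix protocol of depth at most $n^2/4$ in which Alice sends at most $a$ bits. There is a hybrid tree with at most $2a/\log n$ queries on each path such that:
\begin{enumerate}
\item for every $z$, its output on $z$ is within total variation distance $2n^{-1/2}$ of the output of $\Pi$ on the planted distribution for $z$;
\item $\beta(S)\le6\cdot2^{h/2}\,n^{-2|S|}$ for every $S\subseteq[n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D=\lfloor2a/\log n\rfloor$. We build a hybrid tree for every $T$, and its shape does not depend on $T$. Each node carries a history $\pi$, a set $F$ of closed coordinates, and an $F$-factor $V$ that depends on $T$ only through $T_F$. With $P_\pi=\chi_\pi P_{v(\pi)}$, its function is
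\[
\psi(z)=\bigoplus_{x,\,y_{\bar F}}\sqrt{U_T(x)\,\D_{T_{\bar F},z_{\bar F}}(y_{\bar F})}\;P_\pi(x)^{1/2}\,V(y_{\bar F},z_F),
\]
with the Hilbert--Schmidt inner product on each summand. If $z$ and $\tilde z$ agree outside $F$, then
\begin{equation}\label{eq:gram}
\langle\psi(\tilde z),\psi(z)\rangle=\E_{x\sim U_T}\;\E_{y_{\bar F}\sim\D_{T_{\bar F},z_{\bar F}}}\tr\big(P_\pi(x)\,V(y_{\bar F},z_F)\,V(y_{\bar F},\tilde z_F)^\dagger\big).
\end{equation}

\paragraph{Construction.} Start with the empty history, $F=\emptyset$ and $V=\sqrt\rho$. Whenever a step of the protocol is about to be simulated, $F=F(\pi)$ is the set of queried coordinates. At such a node, with answers $z'_F$, we maintain
\begin{equation}\label{eq:faithful}
V(y_{\bar F},z'_F)\,V(y_{\bar F},z'_F)^\dagger=\E_{y_F\sim\D_{T_F,z'_F}}\,\sigma_{v(\pi)}(y_F,y_{\bar F}).
\end{equation}
To \emph{close} a coordinate $j$ means to insert a branching node with one child, at which $j$ is added to $F$ and $V$ is replaced by the factor $V'$ of Theorem~\ref{thm:close}. The tree grows by the following rules.
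\begin{itemize}
\item If $v(\pi)$ belongs to Bob, branch into $\pi0$ and $\pi1$. The right side of~\eqref{eq:faithful} splits into two terms accordingly, and Lemma~\ref{lem:split} gives the two new factors.
\item If $v(\pi)$ belongs to Alice, branch into all histories $\pi s$ and keep $V$.
\item After a flag $\flag j$, close $j$. If this is flag number $D+1$, \emph{abort}. Otherwise query $j$. By~\eqref{eq:close}, invariant~\eqref{eq:faithful} holds for both answers.
\item After aborting, or when $v(\pi)$ is a leaf of $\Pi$, close all remaining coordinates without querying them, and end in a leaf. Its output is that of $v(\pi)$, or arbitrary in the case of an abort.
\end{itemize}

Queried coordinates are always closed, so~\eqref{eq:branch} can be checked using~\eqref{eq:gram}. At Bob's steps it follows from Lemma~\ref{lem:split}. At Alice's steps it follows from $P_\pi=\sum_sP_{\pi s}$, which is item 1 of Lemma~\ref{lem:flags}. When a coordinate is closed it follows from~\eqref{eq:close}.

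The final tree has a new root that branches into the trees of all good $T$. The functions in these trees are divided by the square root of the number of good $T$.

\paragraph{Correctness.} Fix a good $T$ and an input $z$. By~\eqref{eq:gram} and~\eqref{eq:faithful}, the run $\R(z,z)$ produces a history $\pi$ with probability $\E\,\tr(P_\pi(x)\sigma_{v(\pi)}(y))$, where $x\sim U_T$ and $y\sim\D_{T,z}$. This is the probability of $\pi$ when $\Pi$ is executed on $(x,y)$ and Alice also raises flags. Flags do not affect the transcript of $\Pi$. So it remains to bound the probability of an abort.

Put $t=D+1$ and $L=\lfloor n^2/4\rfloor$. For each node $v$, at most $n^t(L+1)^{t-1}$ histories with $v(\pi)=v$ end in their $t$-th flag. Since $P_v\preceq I$, Lemma~\ref{lem:flags} bounds the probability of each by $(2n^{-4})^t\,\E_y\tr\,\sigma_v(y)$. The sum of $\tr\,\sigma_v(y)$ over the nodes of any one depth is at most $2^a$, because Bob's bits split it and Alice's bits double it. Hence an abort has probability at most
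\[
2^a\big(2n^{-3}(L+1)\big)^t\le2^an^{-t}\le n^{-t/2}\le n^{-1/2}.
\]
Conditioning $T$ on being good changes the distribution by at most $1/n$. This proves item 1.

\paragraph{Degree.} Fix $z'$. For each node $\nu\sim z'$ define the potential
\[
\Phi_\nu=\E_T\Big[w_\pi\big(W(V)+2^{-|v(\pi)|}\big)\Big],
\]
where $T$ is uniform over all choices, good or not. Initially $\Phi=2$. We compare $\Phi_\nu$ with the sum of the potentials of the children of $\nu$ that are consistent with $z'$.
\begin{itemize}
\item At a query there is one such child, and it has the same potential.
\item At Bob's steps the sum equals $\Phi_\nu$, by Lemma~\ref{lem:split}.
\item At Alice's steps the sum is at most $(1+2n^{-3})\Phi_\nu$, by item 1 of Lemma~\ref{lem:flags}.
\item When $j$ is closed, neither $V$ nor $w_\pi$ depends on $T_j$, by item 2 of Lemma~\ref{lem:flags}. We may therefore average over $T_j$ first. Since $2^{-n^2}\le2^{-|v(\pi)|}$, Theorem~\ref{thm:close} bounds the new potential by $(1+1/n)\Phi_\nu$.
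\end{itemize}
A path has at most $n^2$ steps of Alice and closes $n$ coordinates. Thus
\[
\sum_{\ell\sim z'}\Phi_\ell\le2(1+2n^{-3})^{n^2}(1+1/n)^n\le6 .
\]

At a leaf all coordinates are closed, so $\psi_\ell(z)$ is a fixed linear function of $V(z)$. For good $T$, domination and Lemma~\ref{lem:flags} give $\E_{x\sim U_T}P_\pi(x)\preceq3\cdot2^hw_\pi I$. Therefore
\[
\|\widehat\psi_\ell(S)\|^2=\tr\big(\E_xP_\pi(x)\,\widehat V(S)\widehat V(S)^\dagger\big)\le3\cdot2^h\,w_\pi\,W(V)\,n^{-4|S|}.
\]
Sum over $\ell\sim z'$ and average over good $T$, which are at least half of all choices. This gives $\beta(S)^2\le36\cdot2^hn^{-4|S|}$ in the final tree.
\end{proof}

\begin{theorem}\label{thm:lifting}
Let $f$ be a partial function or a search problem on $\{\pm1\}^n$. If a $(c,q)$-protocol solves $f\circ G^n$ with error $\varepsilon$, then some hybrid tree solves $f$ with error $\varepsilon+2n^{-1/2}$, makes at most $2(c+2q)/\log n$ queries, and has degree $\lfloor2q/\log n\rfloor$ with tail $12n^{-1/2}$.
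\end{theorem}

\begin{proof}
If $c+2q>n^2/4$, query all $n$ coordinates. Otherwise apply Proposition~\ref{prop:normal} and Theorem~\ref{thm:simulation} for each value of the public coins. Join the trees at a root that samples the coins. The planted distribution does not depend on the coins, so the error is as stated. The bound on $\beta(S)^2$ is preserved by averaging. With $d=\lfloor2q/\log n\rfloor$ we have $2^q<n^{(d+1)/2}$, and so
\[
\sum_{|S|>d}|S|\beta(S)\le6\cdot2^q\sum_{j>d}j\binom njn^{-2j}\le12\cdot2^qn^{-(d+1)}\le12n^{-1/2}.\qedhere
\]
\end{proof}

We turn to the trade-offs. For a non-constant symmetric function $f$, let $t(f)$ be the largest $t\le(n+1)/2$ such that $f$ changes value between weights $t-1$ and $t$, or between weights $n-t$ and $n-t+1$. Then $Q(f)=\Theta(\sqrt{n\,t(f)})$~\cite{BBCMW01}.

\begin{theorem}\label{thm:tradeoff}
Suppose that a $(c,q)$-protocol computes $f\circ G^n$ with error $1/3$. The following hold with absolute implied constants.
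\begin{enumerate}
\item For every partial Boolean function $f$, $c=\Omega(\bs(f)\log n)$ or $q=\Omega(\sqrt{\bs(f)}\log n)$.
\item If $f$ is symmetric and non-constant, $c=\Omega(n\log n)$ or $q=\Omega(\sqrt{n\,t(f)}\log n)$.
\item If $f=\mathsf{AND}_{n_1}\circ\mathsf{OR}_{n_2}$ with $n=n_1n_2$, $c=\Omega(n\log n)$ or $q=\Omega(\sqrt n\log n)$.
\end{enumerate}
\end{theorem}

For a hybrid tree, let $\Delta(z,B)$ be the total variation distance between $\R(z,z)$ and $\R(z^{\oplus B},z)$. It measures how much the quantum steps alone notice the change on $B$. The following lemma bounds it in terms of the degree, whatever the number of classical queries.

\begin{lemma}\label{lem:progress}
Consider a hybrid tree of degree $d$ with tail $\tau\le1/8$.
\begin{enumerate}
\item[(a)] For every $z$ and all disjoint $B_1,\dots,B_s\subseteq[n]$, we have $\E_{j\in[s]}\Delta(z,B_j)^2\le5d^2/s+4\tau$.
\item[(b)] Let $X,Y\subseteq\{\pm1\}^n$ be disjoint and nonempty. Suppose that each point of $X$ has exactly $s_0\ge1$ neighbours in $Y$ in the hypercube, and each point of $Y$ has exactly $s_1$ neighbours in $X$. For a uniform pair $(z,i)$ with $z\in X$ and $z^{\oplus i}\in Y$, we have $\E\,\Delta(z,\{i\})^2\le(9d+8\tau)/\sqrt{s_0s_1}$.
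\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Theorem~\ref{thm:lifting} gives a tree with error at most $0.4$, at most $D=2(c+2q)/\log n$ queries, and degree $d\le2q/\log n$ with tail $\tau\le10^{-4}$. In each case we show that $D=\Omega(A)$ or $d=\Omega(A')$, for the appropriate $A'\le A$. This implies $c=\Omega(A\log n)$ or $q=\Omega(A'\log n)$.

Suppose that $f(z)\ne f(z^{\oplus B})$. Consider the leaves that output $f(z)$ and query nothing in $B$. They have the same probability under $\R(z^{\oplus B},z)$ as under $\R(z^{\oplus B},z^{\oplus B})$, and this probability is at most $0.4$. Under $\R(z,z)$ the output is $f(z)$ with probability at least $0.6$. Hence
\begin{equation}\label{eq:basic}
\Pr_{\R(z,z)}[\text{some coordinate of $B$ is queried}]+\Delta(z,B)\ge0.2 .
\end{equation}

For item 1, average~\eqref{eq:basic} over $s=\bs(f)$ disjoint sensitive blocks of one input. Either $D\ge s/10$ or $\E\Delta\ge0.1$. In the second case Lemma~\ref{lem:progress}(a) gives $d=\Omega(\sqrt s)$.

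For item 2, let $t=t(f)$. By symmetry, assume that $f$ changes value between weights $t-1$ and $t$. Let $X$ and $Y$ be these two layers, so that $s_0=n-t+1\ge n/2$ and $s_1=t$. Averaging~\eqref{eq:basic} over the edges gives $D\ge s_0/10$ or $\E\Delta\ge0.1$. In the second case Lemma~\ref{lem:progress}(b) gives $d=\Omega(\sqrt{nt})$.

For item 3, let $X$ consist of the inputs with exactly one true variable in each OR. Let $Y$ consist of those with no true variable in one OR and exactly one in each of the others. Then $s_0=n_1$ and $s_1=n_2$. For a uniform edge $(z,i)$, put $w=z^{\oplus i}$. Let $\mathcal E$ be the event that $i$ is among the first $\lfloor n_2/20\rfloor$ variables of its OR to be queried.

The event $\mathcal E$ is decided before the answer for $i$ is read. So it has the same probability under $\R(w,z)$ and $\R(w,w)$. Given $w$, the index $i$ is uniform within the false OR, so this probability is at most $1/20$ on average. Under $\R(z,z)$ it is therefore at most $1/20+\E\Delta$ on average.

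If $i$ is queried and $\mathcal E$ fails, then the OR containing $i$ receives more than $n_2/20$ queries. Given $z$, this OR is uniform, so under $\R(z,z)$ this happens with probability at most $20D/n$. Now~\eqref{eq:basic} gives
\[
0.2\le0.05+20D/n+2\,\E\Delta .
\]
Either $D\ge n/400$ or $\E\Delta\ge0.05$. In the second case Lemma~\ref{lem:progress}(b) gives $d=\Omega(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
For every $z$ and $w$, the vector $\bigoplus_{\ell\sim z}\psi_\ell(w)$ has norm $1$. Define
\[
\phi_z(w)=\mathrm{Re}\sum_{\ell\sim z}\langle\psi_\ell(z),\psi_\ell(w)\rangle .
\]
Two distributions $p,p'$ have total variation distance at most $\|\sqrt p-\sqrt{p'}\|_2$. Hence
\begin{equation}\label{eq:hellinger}
\Delta(z,B)^2\le\sum_{\ell\sim z}\|\psi_\ell(z)-\psi_\ell(z^{\oplus B})\|^2=2\big(1-\phi_z(z^{\oplus B})\big).
\end{equation}

(a) We have $|\phi_z|\le1$ and $\phi_z(z)=1$. The part $\phi'$ of $\phi_z$ of degree at most $d$ is within $\tau$ of $\phi_z$ everywhere. Let $p(\theta)$ be the expectation of $\phi'$ at the string obtained from $z$ by negating each block $B_j$ independently with probability $\theta$. Then $p$ is a polynomial of degree at most $d$, and $|p|\le1+\tau$ on $[0,1]$. Its derivative is $p'(0)=\sum_j(\phi'(z^{\oplus B_j})-\phi'(z))$. By Markov's inequality and~\eqref{eq:hellinger},
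\[
\sum_j\Delta(z,B_j)^2\le4d^2(1+\tau)+4s\tau .
\]

(b) Regard $z$ as a basis state of $n$ qubits. Let $\Psi_\nu$ be the operator $|z\rangle\mapsto|z\rangle\otimes\psi_\nu(z)$, and let $C_\nu$ be the projection onto the basis states with $\nu\sim z$. Let $A$ be the adjacency matrix of the hypercube, which is the sum of the $n$ Pauli $X$ operators. Then $U_\theta=e^{\mathrm i\theta A}$ is a tensor product of one-qubit unitaries. Define
\[
\M(\theta)=\bigoplus_{\text{leaves }\ell}C_\ell\,U_\theta\,\Psi_\ell\,U_\theta^\dagger .
\]

We claim that $\M(\theta)$ is an isometry. Let $N_\nu=\Psi_\nu^\dagger(U_\theta^\dagger C_\nu U_\theta)\Psi_\nu$. The operator $U_\theta^\dagger C_\nu U_\theta$ acts only on the qubits in $F_\nu$. So $N_\nu$ involves only the inner products that appear in~\eqref{eq:branch}, and at a branching node it is the sum of $N_{\nu'}$ over the children. The same holds at a query node, where $\Psi_\nu$ is unchanged and $C_\nu$ splits in two. At the root, $N_\nu=I$. Thus $\sum_\ell N_\ell=I$, which proves the claim.

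Let $Z^S$ be multiplication by $z^S$. Expanding each $\psi_\ell$ gives
\[
\M(\theta)=\sum_S\Big(\bigoplus_\ell C_\ell\otimes\widehat\psi_\ell(S)\Big)\,U_\theta Z^SU_\theta^\dagger .
\]
In each term, the first factor has norm $\beta(S)$. The second is unitary, and it is a trigonometric polynomial in $\theta$ of degree at most $2|S|$. The terms with $|S|\le d$ therefore sum to a trigonometric polynomial of degree at most $2d$ and norm at most $1+\tau$. Apply Bernstein's inequality to this sum, and to each remaining term separately. This gives
\[
\|\M'(0)\|\le2d(1+\tau)+2\tau .
\]

Let $\xi$ be the vector with entries $|X|^{-1/2}$ on $X$, $|Y|^{-1/2}$ on $Y$, and $0$ elsewhere. Then $\|\xi\|^2=2$. Since $\M'(0)=\mathrm i\bigoplus_\ell C_\ell(A\Psi_\ell-\Psi_\ell A)$,
\[
\sum_{z,i}\xi(z)\,\xi(z^{\oplus i})\big(1-\phi_z(z^{\oplus i})\big)=\mathrm{Re}\,\big\langle\M(0)\xi,\ \mathrm i\,\M'(0)\xi\big\rangle\le4d(1+\tau)+4\tau .
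\]
All terms on the left are nonnegative. Keep those with $z\in X$ and $z^{\oplus i}\in Y$. Their coefficients $\xi(z)\xi(z^{\oplus i})$ are equal, and they sum to $\sqrt{s_0s_1}$ because $|X|s_0=|Y|s_1$. By~\eqref{eq:hellinger}, $\sqrt{s_0s_1}\,\E\Delta^2\le8d(1+\tau)+8\tau\le9d+8\tau$.
\end{proof}

The last two bounds of Theorem~\ref{thm:tradeoff} are matched by protocols that use only one kind of message.

\begin{corollary}
There are constants $C>\gamma>0$ with the following property. Let $f$ be a non-constant symmetric function or a two-level AND-OR tree on $n$ bits.
\begin{enumerate}
\item $f\circ G^n$ has a $(c,q)$-protocol with error $1/3$ if $c\ge Cn\log n$, or if $c\ge1$ and $q\ge C\,Q(f)\log n$. It has none if $c\le\gamma n\log n$ and $q\le\gamma\,Q(f)\log n$.
\item With $C\,Q(f)\log n$ shared ebits, $O(Q(f)\log n)$ classical bits suffice. With $\gamma\,Q(f)\log n$ shared ebits, every two-way classical protocol needs $\Omega(n\log n)$ bits.
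\end{enumerate}
\end{corollary}

\begin{proof}
For AND-OR trees, $Q(f)=O(\sqrt n)$~\cite{HMW03}. So the lower bounds follow from Theorem~\ref{thm:tradeoff}, where item 2 of the corollary concerns protocols of type (B). For the upper bounds, Alice can send all her pointers with $O(n\log n)$ bits. Alternatively, the players simulate each quantum query to $f$ with $O(\log n)$ qubits~\cite{BCW98} and announce the result with one bit. Teleporting these qubits gives the upper bound in item 2.
\end{proof}

\appendix
\section{Deferred Proofs}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Fix the public coins and teleport every qubit, using one ebit and two bits. The players now share a state $\omega$ on $H\otimes H'$ and exchange at most $c+2q$ bits.

For a partial transcript $v$, let $P_v(x)$ be the measurement effect on $H$ for the event that Alice produces her bits of $v$ when she is given Bob's. Define $Q_v(y)$ on $H'$ in the same way. The operations of the two players commute, so $v$ has probability $\tr((P_v(x)\otimes Q_v(y))\omega)$. Setting $\sigma_v(y)=\tr_{H'}((I\otimes Q_v(y))\omega)$ gives a matrix protocol.

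For type (B) we have $\dim H\le2^q$. The functions $g_v(x)=\tr\,P_v(x)/\dim H$ form a guide, and $P_v(x)\preceq\tr(P_v(x))I\preceq2^qg_v(x)I$.

For type (U), let $p_v(x)$ be the probability, over Alice's classical coins, that her plain bits agree with $v$. For each value of the coins, her effect is at most $I$, and it vanishes if a plain bit disagrees. Hence $P_v(x)\preceq p_v(x)I$. Let $r_v\le2q$ be the number of her other bits in $v$. Then $g_v=2^{-r_v}p_v$ is a guide: it describes a player who sends the plain bits as prescribed and tosses a fair coin for every other bit. It satisfies $P_v(x)\preceq2^{2q}g_v(x)I$.
\end{proof}

\end{document}
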